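\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Wedge}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title[Degenerate Palatini--Cartan--Holst]{The reduced phase space of Palatini--Cartan--Holst theory with degenerate co-frames}
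\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Palatini--Cartan--Holst action for four-dimensional gravity defines a gauge theory whether or not the co-frame is invertible. This paper shows that no observable of general relativity survives when invertibility is dropped. Every smooth function on the reduced phase space takes the same value on any two space-like vacuum initial data that agree outside a compact set, and hence a single value on all vacuum data on a closed three-manifold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Palatini--Cartan--Holst (PCH) theory the gravitational field consists of a co-frame $e$ and a Lorentz connection $\omega$. To recover General Relativity (GR) one requires $e$ to be invertible. Neither the action nor the field equations need this condition, and it has long been argued that a gauge theory of gravity should do without it. In three dimensions, dropping it gives Chern--Simons theory \cite{Wit88}. In four dimensions, Horowitz \cite{Hor} showed that dropping it allows the topology of space to change, and pointed out that field-dependent gauge transformations do not preserve it.

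The classical content of a field theory lies in its reduced phase space, the set of possible initial conditions modulo evolution. The smooth functions on this space are the Dirac observables. For invertible co-frames, Cattaneo and Schiavina \cite{CS} computed it by the method of Kijowski and Tulczyjew \cite{KT} and recovered the reduced phase space of Einstein--Hilbert theory, with two local degrees of freedom. Their analysis has been extended to higher dimensions \cite{CCS}, light-like boundaries \cite{CCT} and corners \cite{CFT}, always for invertible co-frames. As noted in \cite{CS}, the construction breaks down where $e$ degenerates, because the kernel of the boundary two-form jumps there. The existing Hamiltonian treatment of the degenerate theory fixes the rank of $e$, and finds three local degrees of freedom in rank three \cite{Sen}.

In this paper we admit all ranks at once. The quotient still makes sense, and so do smooth functions on it. We will show that these functions detect none of the local degrees of freedom of GR.

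Briefly, the result is the following. Consider the action
\begin{equation}\label{action}
\int \mathrm{Tr}\Big[\tfrac12\, e\wedge e\wedge TF_\omega-\tfrac{\Lambda}{24}\,e^4\Big],\qquad T=1+\gamma^{-1}\star ,
\end{equation}
with any cosmological constant $\Lambda$, any Barbero--Immirzi parameter $\gamma\in(\R\setminus\{0\})\cup\{\infty\}$, and no condition on $e$. Let $\Sigma$ be a connected oriented three-manifold. An observable is a smooth gauge-invariant function of the initial conditions on $\Sigma$ that takes equal values at the two ends of a solution on $\Sigma\times[0,1]$ (Definition \ref{def:obs}). Then (Theorem \ref{main}):
\begin{itemize}
\item \emph{an observable defined on an invariant open set is constant along every smooth curve of space-like vacuum data;}
\item \emph{an everywhere defined observable takes the same value on any two space-like vacuum data that coincide outside a compact set.}
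\end{itemize}
Thus the observables of the degenerate theory cannot distinguish any two closed vacuum universes of the same topology. In an open universe they depend only on the data near infinity.

The proof uses degeneracy in three ways. First, the co-frame may fold. Any change of the data inside a ball can then be pinched off as a \emph{bubble}, and bubbles can be moved and added (Section \ref{sec:bubbles}). This makes the differential of an arbitrary observable local. Second, co-frames of rank three allow torsion, which absorbs the Hamiltonian constraint. The difference of two vacuum data can then be written as a sum of bubbles (Section \ref{sec:data}). Third, a bubble can be shrunk smoothly to $e=0$. This forces the differential of an observable to be that of an integral containing at most two derivatives. Invariance under ordinary time evolution leaves only the integral of the Hamiltonian constraint, which vanishes on vacuum data (Section \ref{sec:obs}).

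\begin{remark}
Both the dimension and the degeneracy matter. In three dimensions the field equations say that a Cartan connection is flat, so the traces of its holonomies are observables whatever the rank of $e$. In four dimensions with $e$ invertible, observables on invariant open sets abound \cite{IM}. An example for $\Lambda<0$ is the volume of the maximal slice, where such a slice exists (cf.\ \cite{Wit22}).
\end{remark}

\begin{remark}
The theorem concerns smooth observables, which are the ones that enter Poisson brackets. We do not prove that any two vacuum data are equivalent (see Remark \ref{rem:sympl}), and we leave open whether continuous invariant functions can separate them.
\end{remark}

\subsection*{Nomenclature and earlier work}
Different polynomial formulations of GR have different degenerate extensions \cite{JR,Rei}. Here \emph{degenerate theory} always means the Euler--Lagrange equations of \eqref{action} for arbitrary smooth fields. Solutions with torsion go back to Tseytlin \cite{Tse}. Horowitz \cite{Hor} produced solutions by pulling back along non-invertible maps, and Matschull \cite{Mat} showed that degenerate triads identify distinct space-times already in three dimensions. That torsion can absorb the Hamiltonian constraint was found by Kaul and Sengupta \cite{KS,Sen}; Lemma \ref{lem:torsion} is their computation with the Holst term included.

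The closest earlier statement on observables is due to Torre \cite{Tor}, building on \cite{AT}: in a closed vacuum universe, no nontrivial observable of GR is the integral of a local density. We assume no locality; in the degenerate theory it is a conclusion.

The addition of bubbles is the usual homotopy theory of concordance classes (cf.\ \cite{MW}), and cutting into small pieces is modelled on fragmentation in foliation theory \cite{Thu}. Compactly supported solutions of the divergence equation are known from \cite{CoS,Del}. Our construction of them combines integration along curves, as in \cite{IMOT}, with a differential right inverse, as in \cite[\S2.3.8]{Gro}.

\section{Geometric theory of degenerate boundary data}\label{sec:bubbles}

Let $(V,\eta)$ be Minkowski space, with orthonormal basis $u_0,\dots,u_3$ and $u_0$ time-like, and identify $\Wedge2V$ with $\mathfrak{so}(3,1)$. Since $\star^2=-1$, we have $T^{-1}=(1-\gamma^{-1}\star)/(1+\gamma^{-2})$. Moreover $T[a,b]=[Ta,b]=[a,Tb]$ \cite[Section 3.1]{CS}. We work with the trivial bundle\footnote{Nothing is lost, because an oriented bundle carrying a space-like triad over an oriented three-manifold is trivial.}.

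\begin{definition}
A \emph{field} on a manifold $N$ of any dimension is a smooth one-form $A=(e,\omega)$ with values in $V\oplus\Wedge2V$. It is a \emph{solution} if
\begin{equation}\label{EL}
d_\omega(e\wedge e)=0,\qquad e\wedge TF_\omega=\tfrac{\Lambda}{6}\,e^3 .
\end{equation}
We denote the set of solutions by $\C(N)$.
\end{definition}

In dimension four these are the Euler--Lagrange equations of \eqref{action}. For invertible $e$ they say that $\omega$ is torsion-free and $e^*\eta$ is Einstein with constant $\Lambda$. In dimension three they are the constraints.

\begin{lemma}\label{lem:moves}\leavevmode
\begin{enumerate}
\item[(a)] Gauge transforms of solutions are solutions. So are their pull-backs along smooth maps, whose targets need not be Hausdorff.
\item[(b)] Every field on a surface is a solution.
\item[(c)] If $(e,\omega_t)$ is a smooth curve in $\C(N)$ with $e\wedge T\partial_t\omega_t=0$, then it is a solution on $N\times[0,1]$.
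\end{enumerate}
\end{lemma}

\begin{proof}
Equations \eqref{EL} are covariant identities between three-forms built with $d$ and $\wedge$. This gives (a) and (b). In (c), the only term containing $dt$ is $e\wedge dt\wedge T\partial_t\omega_t$.
\end{proof}

From now on $\Sigma$ is a connected oriented three-manifold without boundary, not necessarily compact. Every $A\in\C(\Sigma)$ pulls back to a solution on $\Sigma\times[0,1]$, so $\C(\Sigma)$ is exactly the set of possible initial conditions.

We write $A\sim A'$ if some solution on $\Sigma\times[0,1]$ restricts to $A$ and $A'$ at the two ends and equals the pull-back of $A$ outside a compact set. Reparametrising the interval by a map that is constant near its ends, we can glue such solutions. Hence $\sim$ is an equivalence relation, and the \emph{reduced phase space} is $\C(\Sigma)/\!\sim$.

By a \emph{smooth family} we mean one that depends on finitely many parameters, is jointly smooth, and is independent of the parameters outside a compact set.

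\begin{definition}\label{def:obs}
An \emph{observable} is a real function $f$ on a subset $\mathcal O\subset\C(\Sigma)$ such that:
\begin{enumerate}
\item $\mathcal O$ and $f$ are invariant under $\sim$ and under compactly supported gauge transformations $\Sigma\to SO(3,1)$;
\item for each smooth family $A_s$ in $\C(\Sigma)$, the set $\{s: A_s\in\mathcal O\}$ is open and $f(A_s)$ is smooth on it.
\end{enumerate}
It is \emph{global} if $\mathcal O=\C(\Sigma)$.
\end{definition}

\begin{remark}
A solution on the cylinder is a trajectory generated by the constraints, with the $dt$-components of $e$ and $\omega$ as Lagrange multipliers. So (1) is the usual invariance of a Dirac observable. Condition (2) holds for the restriction of any smooth function on the space of all fields on $\Sigma$.
\end{remark}

\begin{definition}
We call $(e,\omega)\in\C(\Sigma)$ \emph{vacuum data} if $e^*\eta$ is Riemannian and $d_\omega e=0$.
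\end{definition}

These are the ordinary initial data of GR. They form the constraint set of \cite{CS} for a space-like boundary, with the structural constraint imposed.

\subsection{Bubbles}
A \emph{bubble} is an element of $\C(S^3)/\!\sim$. Pulling back along a map that collapses a ball, we see that every class $\sa\in\C(\Sigma)/\!\sim$ has a representative vanishing on that ball. In the same way every bubble $\beta$ has a representative with compact support in $\R^3=S^3\setminus\{\infty\}$. We copy this representative into the ball by an orientation-preserving diffeomorphism, and call the resulting class $\sa+\beta$. The construction can be carried out on smooth families.

\begin{lemma}\label{lem:sum}
The class $\sa+\beta$ is well defined. Bubbles form a commutative monoid, with the zero field as unit, which acts on $\C(\Sigma)/\!\sim$.
\end{lemma}

\begin{proof}
Take a solution on $\Sigma\times[0,1]$ whose ends vanish near $p_0$ and $p_1$ respectively, and choose a path $p_t$. Pull the solution back along a level-preserving map that collapses a thin tube around the graph of $p_t$ onto the graph. The ends do not change, and on the tube the field becomes $a(t)dt$. Replace it by $\chi(\rho)a(t)dt$, where $\rho$ is the radial coordinate of the tube and $\chi$ is a cutoff vanishing near the axis. This field is pulled back from the $(\rho,t)$-plane, so it is a solution. The two ends are therefore joined by a solution that vanishes on a tube.

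Orientation-preserving embeddings of $\R^3$ in a ball are isotopic. By Lemma \ref{lem:moves}(a), an inserted field can thus be shrunk, carried along the tube and expanded again. This proves independence of the representative of $\sa$, of the ball and of the diffeomorphism.

The same argument on $S^3$, with $p_t=\infty$, joins any two compactly supported representatives of $\beta$ by a compactly supported solution on $\R^3\times[0,1]$, and this solution can be inserted. Finally, two bubbles may be inserted in disjoint balls in either order, or both inside one ball.
\end{proof}

Let $A,A'$ be solutions on an oriented closed ball $B$ that coincide near $\partial B$. Identify $B$ with the unit ball, and let $\pi\colon S^3\to B$ be the vertical projection, which preserves orientation on the northern hemisphere. We define $\beta(A',A)$ as the bubble given by $\pi^*A'$ on the northern hemisphere and $\pi^*A$ on the southern one. It does not change if $A$ and $A'$ are deformed along solutions on $B\times[0,1]$ that coincide near $\partial B\times[0,1]$.

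\begin{lemma}\label{lem:diff}\leavevmode
\begin{enumerate}
\item[(a)] If $A,A'\in\C(\Sigma)$ differ only in a compact subset of the interior of a ball $B\subset\Sigma$, then $[A']=[A]+\beta(A',A)$.
\item[(b)] We have $\beta(A,A)=0$ and $\beta(A'',A)=\beta(A'',A')+\beta(A',A)$. The bubble $\beta(A',A)$ is unchanged if $B$ is enlarged, or reparametrised preserving orientation.
\item[(c)] The bubble $\beta(A',A)$ is unchanged if $A$ and $A'$ are modified in the same way inside a ball on which they coincide.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Glue two copies of $\Sigma$ along the complement of a slightly smaller concentric closed ball. Then $A$ and $A'$ define one solution on the resulting non-Hausdorff manifold. Map $\Sigma$ into it by the identity outside $B$ and radially inside $B$, as follows. While the radius decreases from $1$ to $0$, the image runs to the centre of the first copy, rests there, returns to $\partial B$, and then runs to the centre of the second copy. The pull-back represents $[A]+\beta(A',A)$. Retracting the excursion into the first copy is a smooth homotopy to the inclusion of the second copy, along which the pull-back is $A'$.

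(b) The map $\pi$ is null-homotopic, so $\beta(A,A)=0$. The field defining $\beta(A'',A)$ is obtained from the one defining $\beta(A',A)$ by a change inside the northern hemisphere, so (a) for $\Sigma=S^3$ gives the sum rule. In it, $\beta(A'',A')$ may be computed on any smaller ball containing the change, with any oriented parametrisation. Taking $A'=A$ gives the last claim.

(c) If $A_1,A_1'$ are the modified fields, then $\beta(A_1',A')=\beta(A_1,A)$, since both can be computed on the small ball. Now apply the sum rule.
\end{proof}

In particular $\beta(A',A)$ has the inverse $\beta(A,A')$.

\section{Space-like data in the degenerate theory}\label{sec:data}

By \emph{frame data} on an oriented three-manifold we mean a pair $Z=(e,k)$. Here $e=(e^1,e^2,e^3)$ is an oriented co-frame, with metric $g$, scalar curvature $R$ and volume form $\vol$. The second entry $k$ is a symmetric matrix-valued function, identified with the tensor $k_{ij}e^ie^j$. Define $K$ by $k=K-(\tr K)g$, and put
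\[
\Ham(Z)=R+(\tr K)^2-|K|^2-2\Lambda .
\]
We call $Z$ \emph{balanced} if it satisfies the momentum constraint $\dv k=0$. The Hamiltonian constraint is $\Ham=0$.

\subsection{Torsion and the Hamiltonian constraint}
Put $L_1=u_2\wedge u_3$ and cyclically, and let $\Gamma_{ij}e^jL_i$ be the Levi--Civita connection form of $e$. For a symmetric matrix-valued function $w$, set
\begin{gather*}
\omega_Z=\Gamma_{ij}e^jL_i+K_{ij}e^j\,u_0\wedge u_i,\qquad \hat w=w_{ij}e^jL_i,\\
A(Z,w)=\big(e^iu_i,\ \omega_Z+T^{-1}\hat w\big),\qquad Q(w)=\tfrac12\big((\tr w)^2-|w|^2\big).
\end{gather*}
The torsion-free connections for $e^iu_i$ are exactly the $\omega_Z$. Hence the vacuum data of the form $(e^iu_i,\omega)$ are the fields $A(Z,0)$ with $\dv k=0$ and $\Ham=0$.

\begin{lemma}\label{lem:torsion}
There is a constant $\kappa\neq0$, depending only on $\gamma$, such that $A(Z,w)$ is a solution if and only if $Z$ is balanced and $\Ham(Z)=\kappa Q(w)$.
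\end{lemma}

\begin{proof}
Write $e$ also for $e^iu_i$, and let $*$ be the Hodge star of $g$. We have $d_{\omega_Z}e=0$ and $e\wedge e=2(*e^m)L_m$. The symmetry of $w$ gives
\begin{equation}\label{ew}
e\wedge\hat w=0,\qquad[\hat w,e\wedge e]=0 .
\end{equation}
Thus $d_\omega(e\wedge e)=T^{-1}[\hat w,e\wedge e]=0$. Next,
\[
TF_\omega=TF_{\omega_Z}+d_{\omega_Z}\hat w+\tfrac12T^{-1}[\hat w,\hat w].
\]
Multiply by $e$. The second term drops out by \eqref{ew}, and $e\wedge\star F_{\omega_Z}=0$ by the Bianchi identity $d_{\omega_Z}^2e=0$. Further, $\frac12[\hat w,\hat w]=\pm(\operatorname{cof}w)_{ij}(*e^j)L_i$, and the cofactor matrix is symmetric with trace $Q(w)$. Therefore $e\wedge\star[\hat w,\hat w]=0$, and
\[
e\wedge TF_\omega=e\wedge F_{\omega_Z}\pm\frac{Q(w)}{1+\gamma^{-2}}\,\vol\;u_1\wedge u_2\wedge u_3 .
\]
By the Gauss and Codazzi equations, the $u_1\wedge u_2\wedge u_3$ component of $e\wedge F_{\omega_Z}-\frac\Lambda6e^3$ is $\frac12\Ham\,\vol$, and its other components vanish exactly when $\dv k=0$.
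\end{proof}

So every balanced $Z$ gives a solution
\[
A(Z)=A\big(Z,\operatorname{diag}(1,0,\Ham/\kappa)\big).
\]
For balanced data on a ball $B$ that coincide near $\partial B$, we put $\beta(Z',Z)=\beta(A(Z'),A(Z))$. By \eqref{ew} and Lemma \ref{lem:moves}(c),
\begin{equation}\label{wmove}
\text{a curve $A(Z,w_t)$ with $\kappa Q(w_t)=\Ham(Z)$ is a solution on the cylinder.}
\end{equation}

\begin{lemma}\label{lem:inv}\leavevmode
\begin{enumerate}
\item[(a)] Using $w=\operatorname{diag}(a,0,\Ham/\kappa a)$ for both data, with a constant $a>0$, does not change $\beta(Z',Z)$.
\item[(b)] Let $O_t,O_t'\colon B\to SO(3)$ be smooth curves that start at the identity and coincide near $\partial B$, and write $OZ=(Oe,OkO^{-1})$. Then $\beta(O_t'Z',O_tZ)=\beta(Z',Z)$.
\item[(c)] Let $Z_t$ be induced by a smooth curve of framed space-like embeddings of $B$ in a vacuum space-time, constant near $\partial B$. Then $\beta(Z_t,Z_0)=0$.
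\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{wmove}. So does (b), since $A(OZ,w)$ is the gauge transform by $O$ of $A(Z,O^{-1}wO)$. In (c) we have $\Ham=0$, so by \eqref{wmove} we may scale $w$ to zero on both hemispheres. The soldering form and the Levi--Civita form are a solution on the orthonormal frame bundle of the space-time. Its pull-back to the cylinder joins $A(Z_0,0)$ to $A(Z_t,0)$.
\end{proof}

For $r>0$, let $Z^{(r)}=(re,k/r)$ denote the data with all lengths multiplied by $r$.

\begin{lemma}\label{lem:scale}
There are bubbles $\beta_r(Z',Z)$ for $r\in\R$, represented by fields that depend smoothly on $(r,Z',Z)$, such that
\[
\beta_r(Z',Z)=\beta(Z'^{(r)},Z^{(r)})\quad\text{for }r>0,\qquad\beta_0(Z',Z)=0 .
\]
\end{lemma}

\begin{proof}
Put $w_r=\operatorname{diag}\big(1,0,(\Ham(Z)+2\Lambda-2\Lambda r^2)/\kappa\big)$ and
\[
A_r(Z)=(re^iu_i,\ \omega_Z+T^{-1}\hat w_r).
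\]
For $r>0$ this is $A(Z^{(r)},w_r/r)$, which is the solution in Lemma \ref{lem:inv}(a) with $a=1/r$. Equations \eqref{EL} for $A_r(Z)$ are polynomial in $r$, so they hold for all $r$. Define $\beta_r(Z',Z)=\beta(A_r(Z'),A_r(Z))$. At $r=0$ the co-frame vanishes, and any field with $e=0$ is equivalent to zero by Lemma \ref{lem:moves}(c).
\end{proof}

\subsection{The momentum constraint}
Killing fields obstruct solving $\dv\sigma=J$ with compact support. We remove the obstruction by sending the flux of $\sigma$ into a small region without symmetry. Call an open ball a \emph{sink} for $g$ if the functions $I_a=\tr(\Ric^a)$, $a=1,2,3$, have independent differentials on it.

\begin{lemma}\label{lem:div}
Let $g$ be a metric on a convex open set $U\subset\R^3$, and let $J$ be a one-form with compact support in $U$.
\begin{enumerate}
\item[(a)] If $U$ is bounded, there is a symmetric tensor $\sigma$ on $U$ with $\dv\sigma=J$.
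\item[(b)] If $D\subset U$ is a sink with centre $z$, there is a symmetric tensor $SJ$ with $\dv SJ=J$. It is supported in the union of a fixed compact subset of $D$ and the segments joining $\supp J$ to $z$.
\end{enumerate}
Both solutions are linear in $J$ and depend smoothly on $(g,J)$.
\end{lemma}

\begin{proof}
For a one-form $\xi$, let $s$ and $\alpha$ be the symmetric and antisymmetric parts of $\nabla\xi$. Commuting derivatives gives
\[
\nabla_i\xi_j-\alpha_{ij}=s_{ij},\qquad\nabla_i\alpha_{jl}-(\mathrm{Riem}\cdot\xi)_{ijl}=\nabla_js_{li}-\nabla_ls_{ji},
\]
where $\mathrm{Riem}\cdot\xi$ is a contraction of the curvature with $\xi$. We write this as $\mathcal D(\xi,\alpha)=\mathcal As$. Here $\mathcal D$ is a connection on $T^*U\oplus\Wedge2T^*U$ and $\mathcal A$ is a differential operator.

In case (a), choose $z\notin\overline U$. Let $X=x-z$, and let $\dagger$ denote formal adjoints. The equation $(\mathcal D_X)^\dagger v=(J,0)$ is a linear ordinary differential equation along the rays from $z$. Take the solution on $U\setminus\{z\}$ that vanishes at the far end of each ray. For $\xi$ compactly supported in $U\setminus\{z\}$,
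\[
\int\langle J,\xi\rangle=\int\langle v,\mathcal A_Xs\rangle=\int\langle(\mathcal A_X)^\dagger v,s\rangle .
\]
So $\sigma=-(\mathcal A_X)^\dagger v$ satisfies $\dv\sigma=J$ away from $z$, and it is supported on the stated segments. This proves (a).

For (b), cut $\sigma$ off near $z$. It remains to solve the equation for a smooth source $J'$ supported in a fixed compact subset of $D$. Write $J'=\sum\rho_a\,dI_a$. The linearisation $I_a'$ of $I_a$ with respect to the metric is a differential operator with $I_a'(\mathcal L_\xi g)=\xi(I_a)$. Taking adjoints gives $\dv\big({-2}\sum(I_a')^\dagger\rho_a\big)=J'$.
\end{proof}

Sinks exist. Indeed, in dimension three $\Ric$ and $\nabla\Ric$ can be prescribed at a point subject only to the contracted Bianchi identity. Take $\Ric$ diagonal with distinct eigenvalues, take $\nabla_a\Ric_{bb}=\delta_{ab}$, and satisfy the identity with the off-diagonal components of $\nabla\Ric$. The eigenvalues are then local coordinates, and so are the $I_a$.

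Restricting to a small ball and rescaling, we get a co-frame $e_*$ that makes the unit ball a sink and is as close to $dx$ as we wish. To \emph{insert a sink} in a ball $D$ is to replace $e$ by $(1-\chi)e+\chi e_*$. Here $e_*$ is rescaled to $D$ in coordinates in which $e$ is close to $dx$, and $\chi$ is supported in $D$ and equals $1$ near its centre. For small $D$ the change of $e$ can be made arbitrarily small in the uniform norm.

\begin{lemma}\label{lem:balance}
Let $Z$ be frame data with $\dv k$ supported in a compact subset $C$ of an open set $W$. Then $Z$ can be made balanced by a change with compact support in $W$ that moves $e$ arbitrarily little in the uniform norm. For fixed $C$, the construction applies smoothly to small deformations of $Z$.
\end{lemma}

\begin{proof}
Cover $C$ by finitely many coordinate balls in $W$ with distinct centres, and insert disjoint small sinks at the centres. Split the new $\dv k$ by a partition of unity subordinate to the balls. Subtract from $k$ the solutions given by Lemma \ref{lem:div}(b).
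\end{proof}

\subsection{Decomposition into bubbles}
Fix $\epsilon=1/100$. A co-frame on a subset of $\R^3$ is \emph{$\delta$-flat} if $|e-dx|<\delta$ everywhere, in the operator norm. Let $\Z$ be the set of balanced, $\epsilon$-flat data on $\R^3$ that equal $Z_\circ=(dx,0)$ outside a compact set. For $X\in\Z$ put
\[
[X]=\beta(X,Z_\circ),\qquad\I(X)=\int_{\R^3}\big(\Ham(X)\,\vol+2\Lambda\,d^3x\big).
\]

Balanced, $\epsilon/2$-flat data on a ball extend from any smaller concentric ball to an element of $\Z$. One interpolates with $Z_\circ$ and applies Lemma \ref{lem:balance} outside the smaller ball. Data that differ only inside the smaller ball receive the same extension.

Fix an oriented co-frame on $\Sigma$, and let $e(g)$ be its Gram--Schmidt orthonormalisation for a metric $g$. Vacuum data with metric $g$ are brought to the form $A((e(g),k),0)$ by a unique gauge transformation with values in $SO(3,1)$. We call this the \emph{standard gauge}.

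\begin{proposition}\label{prop:dec}
Let $Y,Y'$ be vacuum data on $\Sigma$ in standard gauge that coincide outside a compact set. Then there are finitely many $X_j,X_j'\in\Z$ with
\begin{equation}\label{dec}
[Y']=[Y]+\sum_j\big([X_j']-[X_j]\big),\qquad\sum_j\big(\I(X_j')-\I(X_j)\big)=0 .
\end{equation}
If $Y'=Y_s$ is a smooth curve with $Y_0=Y$, then $X_j$ and $X_j'$ can be chosen smooth in $s$ for small $s$.
\end{proposition}

\begin{proof}
Let $Z=(e,k)$ and $Z'=(e',k')$ be the frame data of $Y$ and $Y'$. We construct a chain of balanced data $Z=Z^0,\dots,Z^N=Z'$. Consecutive terms $Z^{j-1},Z^j$ will differ only in a compact subset of the interior of a coordinate ball $B_j$, on which both are $\epsilon/2$-flat.

Suppose first that $|e'-e|<\epsilon/8$, measured in the frame $e$. Choose a closed set $C_0$ with relatively compact complement such that $Z=Z'$ near $C_0$. Cover the complement by closed balls $B_j'\subset\operatorname{int}B_j$, for $j=1,\dots,N$, where $e$ is $\epsilon/8$-flat in suitable coordinates on $B_j$. Put $C_j=C_0\cup B_1'\cup\dots\cup B_j'$.

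Assume that $Z^{j-1}=Z'$ near $C_{j-1}$. Let $\chi_j$ be a cutoff supported in $\operatorname{int}B_j$ and equal to $1$ near $B_j'$. The data $(1-\chi_j)Z^{j-1}+\chi_jZ'$ equal $Z'$ near $C_j$, and their divergence has compact support in $\operatorname{int}B_j\setminus C_j$. Balance them there by Lemma \ref{lem:balance}, and call the result $Z^j$. Up to errors as small as we wish, all these co-frames are pointwise convex combinations of $e$ and $e'$. They are therefore $\epsilon/2$-flat on each ball. Since $C_N=\Sigma$, we have $Z^N=Z'$.

In general, the co-frames $e((1-t)g+tg')$ join $e$ to $e'$. Pair them with $(1-t)k+tk'$, balance the result at finitely many closely spaced values of $t$, and apply the first case to each consecutive pair.

Now let $\chi$ be compactly supported and equal to $1$ on all the $B_j$. Since $\Ham(Z^j)=0$ outside these balls, the fields
\[
A^j=A\big(Z^j,\operatorname{diag}(\chi,0,\Ham(Z^j)/\kappa)\big)
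\]
are solutions. By \eqref{wmove}, $A^0\sim Y$ and $A^N\sim Y'$. Extend $Z^{j-1}$ and $Z^j$ from a slightly smaller ball than $B_j$ to $X_j,X_j'\in\Z$. Lemma \ref{lem:diff} gives $[A^j]=[A^{j-1}]+[X_j']-[X_j]$, which is the first identity. The second sum in \eqref{dec} telescopes to $\int(\Ham(Z')\vol'-\Ham(Z)\vol)=0$.

For a curve $Y_s$ with $s$ small only the first case is needed, and all balls, cutoffs and sinks can be kept fixed.
\end{proof}

\section{Classical observables}\label{sec:obs}

Fix an observable $f$ and a class $\sa$ in its domain. For a smooth curve $Z_s$ of balanced data on a ball, constant near the boundary, we study the derivative
\begin{equation}\label{lambda}
\frac{d}{ds}\Big|_{s=0}f\big(\sa+\beta(Z_s,Z_0)\big).
\end{equation}
It is defined because $\beta(Z_0,Z_0)=0$. If $Z_s=Z+s\zeta$, we denote it by $\lambda_Z(\zeta)$.

\subsection{The differential of an observable}

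\begin{lemma}\label{lem:pot}
There is a function $\Phi\colon\Z\to\R$, with $\Phi(Z_\circ)=0$, whose derivative along any smooth curve in $\Z$ is given by \eqref{lambda}.
\end{lemma}

\begin{proof}
For a smooth family $X_u$ in $\Z$, put $\phi(u,u')=f(\sa+[X_u]-[X_{u'}])$. Then \eqref{lambda} defines the one-form $\alpha=\partial_{u^i}\phi(u,u')|_{u'=u}\,du^i$ on the parameter space. We show that it is closed at an arbitrary point, which we take to be $u=0$. Consider
\[
G(u,v,v')=f\big(\sa+[X_u]-[X_0]+[X_v]-[X_{v'}]\big).
\]
Since $G(u,v,v)$ does not depend on $v$, we have $\partial_{u^i}\partial_{v'^j}G=-\partial_{u^i}\partial_{v^j}G$ at the origin. The right-hand side is symmetric in $i,j$, because $G(u,v,0)=G(v,u,0)$. The left-hand side equals $\partial_{u^i}\partial_{u'^j}\phi$. Hence $d\alpha=0$.

Define $\Phi(e,k)$ by integrating $\alpha$ along $(dx+t(e-dx),0)$ and then along $(e,tk)$, for $0\le t\le1$. Both paths lie in $\Z$. When $(e,k)$ moves along a curve they sweep out two squares, and Stokes' theorem gives the claim.
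\end{proof}

In particular $\Phi$ is constant along any curve on which $[X]$ is constant.

To compute $\Phi$ it suffices to consider two types of variations, both with compact support:
\begin{enumerate}
\item[(I)] $\delta e^i=h_{ij}e^j$ with $h$ arbitrary, at a point where $k=0$;
\item[(II)] $\delta k=h$ with $h$ symmetric and $\dv h=0$, keeping $e$ fixed.
\end{enumerate}
In both cases $\lambda_Z(h)$ is linear in $h$ and smooth on smooth families. Difference quotients of a smooth curve form a smooth curve, so $\lambda_Z$ commutes with derivatives in a parameter. It therefore commutes with integrals over parameters.

\subsection{Locality}
Let $Z\in\Z$, and let $E_i$ be the frame dual to $e$. Denote by $\psi_{p,r}(y)$ the time-one flow of $ry^iE_i$ starting at $p$. From now on $B_\rho$ denotes the ball $|y|\le\rho$. On $B_{21}$ define the \emph{rescaled data}
\[
W_{p,r}=(\bar e,\bar k,\bar h)=\big(r^{-1}\psi_{p,r}^*e,\ \ r\,k\circ\psi_{p,r},\ \ h\circ\psi_{p,r}\big).
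\]
They are smooth in $(p,r)$ up to $r=0$, where they equal $(dy,0,h(p))$. For small $r>0$ the map $\psi_{p,r}$ is an oriented chart, and $\psi_{p,r}^*Z=(\bar e,\bar k)^{(r)}$.

By a \emph{universal polynomial} we mean a polynomial with constant coefficients in $\Gamma_{ij},k_{ij},h_{ij}$ and their derivatives along the $E_i$, the same for all $Z$ and $h$. We give weight $0$ to $h$, and weight $1$ to $\Gamma$, to $k$ and to each derivative.

\begin{lemma}\label{lem:taylor}
Let $\Psi(r;\bar e,\bar k,\bar h)$ be a real function defined for all data on $B_{21}$, balanced or not, with $\bar e$ close to $dy$ in $C^2$. Suppose that it is smooth on smooth families, linear in $\bar h$, and zero for $r=0$. Then, uniformly in $p$,
\[
\Psi(r;W_{p,r})=rP_0(p)+r^2P_1(p)+r^3P_2(p)+O(r^4),
\]
where $P_j$ is a universal polynomial of weight at most $j$, linear in $h$.
\end{lemma}

\begin{proof}
The coefficient of $r^j$ in the Taylor expansion of $W_{p,r}$ is a polynomial in $y$ whose coefficients are universal polynomials of weight $j$. For $\bar k$ and $\bar h$ this follows from $\partial_r^j(h\circ\psi_{p,r})=((y^iE_i)^jh)\circ\psi_{p,r}$ and the same formula for $k$. For $\bar e$ it follows from the equation
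\[
\partial_r(r\bar e^i)=dy^i+r\,(c^i_{jl}\circ\psi_{p,r})\,y^j\bar e^l ,
\]
where $de^i=\frac12c^i_{jl}e^j\wedge e^l$ and the $c^i_{jl}$ are linear in $\Gamma$.

The function $\Psi/r$ is smooth on smooth families. Replacing $W_{p,r}$ by its Taylor polynomial of order two therefore changes $\Psi/r$ by $O(r^3)$. These Taylor polynomials lie in a fixed finite-dimensional space, on which $\Psi/r$ is an ordinary smooth function, linear in $\bar h$. Expanding it at $r=0$, $(\bar e,\bar k)=(dy,0)$ gives the claim.
\end{proof}

\begin{proposition}\label{prop:local}
For each type of variation there is a matrix-valued universal polynomial $P$ in $\Gamma$ and $k$ such that
\[
\lambda_Z(h)=\int P_{ij}h_{ij}\,\vol .
\]
It has weight at most $2$ for type (I) and at most $1$ for type (II), and it can be chosen $SO(3)$-equivariant.
\end{proposition}

\begin{proof}
Fix a bump function $\varphi\ge0$ supported in $B_1$, and let $r>0$ be small. Put $\varphi_p=r^{-3}(\varphi\circ\psi_{p,r}^{-1})/\nu$, where the positive function $\nu$ is determined by $\int\varphi_p\,\vol(p)=1$. In the chart $\psi_{p,r}$, the function $r^3\varphi_p$ is determined by $\bar e$ alone and depends smoothly on it. The same holds for $r^3\varphi_q$ and for $\psi_{p,r}^{-1}\circ\psi_{q,r}$ on $B_{12}$, for any $q\in\psi_{p,r}(B_3)$.

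\smallskip
\emph{Type (I).} We have $\lambda_Z(h)=\int\lambda_Z(\varphi_ph)\,\vol(p)$. The bubble that defines $\lambda_Z(\varphi_ph)$ can be computed on $\psi_{p,r}(B_{20})$. There it is the bubble $\beta_r$ of the rescaled data. By Lemma \ref{lem:scale},
\[
\lambda_Z(\varphi_ph)=r^{-3}\Psi(r;W_{p,r}),
\]
with $\Psi$ as in Lemma \ref{lem:taylor} and independent of $Z$. Thus
\[
\lambda_Z(h)=\int\big(r^{-2}P_0+r^{-1}P_1+P_2\big)\vol+O(r).
\]
The left-hand side does not depend on $r$, so it equals $\int P_2\,\vol$.

\smallskip
\emph{Type (II).} Now $\varphi_ph$ is not divergence-free. Put
\[
J_p=\dv(\varphi_ph),\qquad J_{pq}=\varphi_qJ_p ,
\]
so that
\begin{equation}\label{Jint}
\int J_{pq}\,\vol(q)=J_p,\qquad\int J_p\,\vol(p)=0,\qquad\int J_{pq}\,\vol(p)=0 .
\end{equation}

We use three kinds of sinks, all built from one fixed $\epsilon$-flat $e_*$. Let $D_p^\pm$ be the image under $\psi_{p,r}$ of the unit ball centred at $(\pm10,0,0)$. Insert a sink there, using this chart. Then restore the balance of $k$ inside $D_p^\pm$ by Lemma \ref{lem:div}(b). Let $S_p^\pm$ be the solution operator of that lemma in the same chart. Let $S^\infty$ be the operator for a sink inserted in the flat region, far up the $x^3$-axis. We take it so far up that all segments to it from a neighbourhood of $\supp h$ are within an angle $\epsilon$ of the vertical.

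Suppose that $J_{pq}\ne0$. Since $e$ is $\epsilon$-flat and $r$ is small, $D_p^-$ and $D_q^+$ lie within $20r$ of $p$, in the regions $x^1-p^1<-6r$ and $x^1-p^1>6r$ respectively. The supports of $S_p^-J_{pq}$, $S_q^+J_{pq}$ and $S^\infty J_{pq}$ extend from near $p$ to the left, to the right and upwards. Each of them therefore misses the other two sinks, and so do $S_p^-J_p$ and $S^\infty J_p$.

Below, $\lambda$ is evaluated on $Z$ with those sinks inserted that its argument uses, and there the argument is divergence-free. By Lemma \ref{lem:diff}(c), inserting a further sink away from its support does not change the value.

By \eqref{Jint}, $\lambda_Z(h)=\int\lambda(\varphi_ph-S^\infty J_p)\,\vol(p)$. Moreover,
\begin{align*}
\lambda(\varphi_ph-S^\infty J_p)={}&\lambda(\varphi_ph-S_p^-J_p)+\int\lambda\big((S_p^--S_q^+)J_{pq}\big)\vol(q)\\
&+\int\lambda\big((S_q^+-S^\infty)J_{pq}\big)\vol(q).
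\end{align*}
In the last term, $J_{pq}$ is the only object that depends on $p$. The integral of that term over $p$ thus vanishes by \eqref{Jint}.

The first two terms involve only the ball $\psi_{p,r}(B_{20})$, and they are built from $W_{p,r}$ by a fixed rule. The rescaled variation of $k$ is $r\bar h$. By Lemma \ref{lem:scale}, their sum is $r^{-2}\Psi(r;W_{p,r})$, where $\Psi$ is smooth, linear in $\bar h$ and zero at $r=0$.

The rule makes sense for every symmetric $\bar h$. To extend it to unbalanced $\bar k$, first subtract from $\bar k$ the solution of $\dv\sigma=\chi\dv\bar k$ given by Lemma \ref{lem:div}(a), where $\chi$ is supported inside $B_{21}$ and equals $1$ on $B_{20}$. This balances $\bar k$ on $B_{20}$ and leaves balanced data unchanged. Lemma \ref{lem:taylor} now applies, and letting $r\to0$ gives $\lambda_Z(h)=\int P_1\,\vol$.

\smallskip
In both cases we integrate by parts to remove the derivatives from $h$. This preserves weights, since $\dv E_i$ is linear in $\Gamma$. Finally, rotate the frame and the coordinates by the same constant $O\in SO(3)$. This maps $\Z$ to itself and preserves $\lambda$, by Lemmas \ref{lem:diff}(b) and \ref{lem:inv}(b). So we may average $P$ over $SO(3)$.
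\end{proof}

\subsection{Invariance}

\begin{proposition}\label{prop:form}
There is a constant $c(\sa)$ such that $\Phi=c(\sa)\,\I$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:inv}(b), $\Phi$ is invariant under small compactly supported rotations of the frame. By Lemma \ref{lem:moves}(a), it is invariant under small compactly supported isotopies. We first use these two symmetries, and then time evolution.

\smallskip
\emph{Dependence on the metric.} For type (I), the two symmetries show that the tensor $P_{ij}e^i\otimes e^j$ is symmetric, divergence-free and unchanged by small rotations of the frame. Near a given point $p$, such a rotation makes the frame parallel along the geodesics from $p$. Then $\Gamma(p)=0$, and the first derivatives of $\Gamma$ at $p$ are linear in $\Ric(p)$. So $P$ is an equivariant affine function of $\Ric$, that is, a linear combination of $g$, $\Ric$ and $Rg$. Being divergence-free, it is a combination of $g$ and the Einstein tensor. Hence, for some constants $a_0,a_1$,
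\[
\Phi(e,0)=\int\big((a_0+a_1R)\,\vol-a_0\,d^3x\big).
\]

\smallskip
\emph{Dependence on $k$.} For type (II) we may take $P$ symmetric, and equivariance gives
\[
P=b_0\,g+b_1k+b_2(\tr k)g+P',\qquad P'=b_3\Gamma^{\rm sym}+b_4(\tr\Gamma)g .
\]
We claim that $b_3=b_4=0$. Take $k=0$, and let $e$ be obtained from $dx$ by the rotation with axis vector $t\vartheta(x)$, where $\vartheta$ has compact support and $t$ is small. The metric is Euclidean. By rotation invariance, $P'$ is orthogonal to all divergence-free symmetric tensors with compact support. These include the double curls of arbitrary symmetric test tensors. So in Cartesian components
\begin{equation}\label{SV}
\epsilon_{iab}\,\epsilon_{jcd}\,\partial_a\partial_cP'_{bd}=0 .
\end{equation}
The expansion of the Maurer--Cartan form gives
\[
\Gamma_{ij}e^i\otimes e^j=\pm t\,dx^i\otimes d\vartheta_i\pm\tfrac{t^2}{2}\,dx^i\otimes(\vartheta\times d\vartheta)_i+O(t^3).
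\]
At order $t$, the $b_3$ term is a symmetrised gradient and satisfies \eqref{SV}, while $(\dv\vartheta)g$ in general does not. Thus $b_4=0$. At order $t^2$, choose $\vartheta=((x^1)^2,x^2,0)$ on an open set. Then $P'$ is proportional to $b_3$ times the symmetric product of $dx^3$ and $\mu=\vartheta_1d\vartheta_2-\vartheta_2d\vartheta_1$. Since $d\mu=4x^1dx^1\wedge dx^2$ is not constant, the component $(i,j)=(3,2)$ of \eqref{SV} gives $b_3=0$.

Integrating along $(e,tk)$, we find that $\Phi$ is the integral of a linear combination of $1$, $R$, $\tau$, $\tau^2$ and $|K|^2$, where $\tau=\tr K$. We use $\Ham$ to eliminate $|K|^2$, and write
\[
\Phi=c\,\I+\int\big((c_0+c_1\tau+c_2\tau^2+c_3R)\,\vol-c_0\,d^3x\big).
\]

\smallskip
\emph{Time evolution.} Let $k_1,k_2\in\R$. Let $g$ be the product of a line and a surface of constant scalar curvature
\[
R=2\Lambda-4k_1k_2-2k_2^2 ,
\]
and let $K=\operatorname{diag}(k_1,k_2,k_2)$, with the first entry along the line. The tensor $K$ is parallel and $\Ham=0$, so these data lie on a slice of a vacuum space-time. Extend them from a small ball to an element of $\Z$.

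Move the slice in the normal direction with a lapse $N$ supported in the ball. By Lemma \ref{lem:inv}(c), $\Phi$ does not change, and neither does $\I$. The evolution equations give
\[
\delta g=2NK,\qquad\delta\tau=\Delta N+N(3\Lambda-R-\tau^2).
\]
Since $\tau$ is constant on the ball, the terms with $\Delta N$ integrate to zero. Also $\delta\int R\,\vol=\int N(R\tau-2\langle\Ric,K\rangle)\vol=\int NRk_1\,\vol$. As $N$ is arbitrary,
\[
c_0\tau+c_1(3\Lambda-R)+c_2\tau(6\Lambda-2R-\tau^2)+c_3Rk_1=0,\qquad\tau=k_1+2k_2 .
\]
This is a polynomial identity in $k_1,k_2$. The coefficients of $k_1^3$, $k_1^2k_2$, $k_2^2$ and $k_1$ give in turn $c_2=0$, $c_3=0$, $c_1=0$ and $c_0=0$.
\end{proof}

\subsection{The reduced phase space}

\begin{theorem}\label{main}
Let $\Sigma$ be a connected oriented three-manifold, and consider PCH theory with arbitrary co-frames, for any $\Lambda\in\R$ and $\gamma\in(\R\setminus\{0\})\cup\{\infty\}$.
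\begin{enumerate}
\item[(i)] Every observable is constant along every smooth curve of vacuum data in its domain.
\item[(ii)] Every global observable takes the same value on any two vacuum data that coincide outside a compact set. If $\Sigma$ is closed, it takes a single value on all vacuum data.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X^1_t,\dots,X^m_t$ be smooth curves in $\Z$, and suppose that $\sa_t=\sa+\sum_i\pm[X_t^i]$ lies in the domain of $f$. For each $t_0$ we have $\sa_t=\sa_{t_0}+\sum_i\pm\beta(X^i_t,X^i_{t_0})$. Replacing $\beta(X_t,X_{t_0})$ by its inverse changes the sign of the derivative \eqref{lambda}, because the two bubbles add up to zero. The chain rule and Proposition \ref{prop:form} then give
\begin{equation}\label{master}
\frac{d}{dt}f(\sa_t)=c(\sa_t)\,\frac{d}{dt}\sum_i\pm\,\I(X_t^i).
\end{equation}

A fixed gauge transformation, with any support, carries observables to observables. We may therefore put one of the vacuum data under consideration in standard gauge. The others are then brought to standard gauge by compactly supported transformations, which do not affect $f$.

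(i) Near any parameter value, Proposition \ref{prop:dec} writes the classes along the curve in the form $\sa_t$, with $\sum\pm\I$ equal to zero. By \eqref{master}, the derivative of $f$ vanishes.

(ii) Take the decomposition \eqref{dec}. Join $X_j$ to $X_j'$ by a smooth curve $X_{j,t}$ in $\Z$, for instance through $Z_\circ$. The function $m(t)=\sum_j(\I(X_{j,t})-\I(X_j))$ vanishes at $t=0$ and $t=1$. We cancel it at intermediate times with one more bubble.

Let $k_0$ be a trace-free, divergence-free symmetric tensor on Euclidean $\R^3$, with compact support and $L^2$-norm one. The linearised Cotton tensor of a suitable compactly supported perturbation is an example. Choose $M>\max|m|$ and put
\[
X_t=\big(dx,\ \sqrt{M+m(t)}\;k_0\big).
\]
Then $\I(X_t)=-M-m(t)$, and $X_t$ is the same at $t=0$ and $t=1$. The curve
\[
\sa_t=[Y]+\sum_j\big([X_{j,t}]-[X_j]\big)+[X_t]-[X_{t=0}]
\]
runs from $[Y]$ to $[Y']$, and $f$ is constant along it by \eqref{master}.
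\end{proof}

\begin{corollary}
Let $\mathcal O$ be an invariant open set as in Definition \ref{def:obs}. Every smooth invariant map from $\mathcal O$ to a Hausdorff locally convex space is constant along smooth curves of vacuum data. In particular, no gauge fixing of GR that distinguishes the points of such a curve extends smoothly and invariantly to $\mathcal O$.
\end{corollary}

\begin{proof}
Compose with continuous linear functionals and apply Theorem \ref{main}(i). A gauge fixing is an invariant map to the space of fields on $\Sigma$.
\end{proof}

\begin{remark}
On a closed $\Sigma$, the proof of Proposition \ref{prop:dec} applies to any smooth curve $A(Z_s)$ of balanced data. The second sum in \eqref{dec} is then the change of $\int_\Sigma\Ham\,\vol$. So on the rank-three solutions $A(Z)$, the differential of an observable is a multiple of the differential of this one number. The three local degrees of freedom counted at fixed rank in \cite{Sen} are thus also invisible once the rank may vary.
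\end{remark}

\begin{remark}\label{rem:sympl}
The boundary two-form of \cite{CS} does survive. Let $\Sigma$ be closed. On a smooth family of solutions on the cylinder, degenerate or not, the differential of the action is the difference of the two boundary one-forms. Hence the boundary two-forms at the two ends agree. They do not vanish on general families of vacuum data, so these data cannot all be joined to a fixed one by solutions depending smoothly on them. In this respect the degenerate reduced phase space resembles the leaf space of an irrational foliation of a torus, which carries nonzero differential forms but only constant smooth functions.
\end{remark}

\end{document}
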